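\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\def\TT{{\mathbb T}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cL{{\mathcal L}}
\def\vep{\varepsilon}
\def\Leb{\operatorname{Leb}}
\def\Jac{\operatorname{Jac}}

\title[Deformations of derived from Anosov maps]{Every derived from Anosov diffeomorphism of the 3-torus is a deformation of its linear part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A partially hyperbolic diffeomorphism of $\TT^3$ is called derived from Anosov if it is homotopic to a hyperbolic automorphism $A$. We prove that every such diffeomorphism is joined to $A$ by a path of partially hyperbolic diffeomorphisms. Partial hyperbolicity is meant in the pointwise sense, and no iterate or finite cover is taken.
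\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Partial hyperbolicity goes back to Brin--Pesin \cite{BP} and Pugh--Shub \cite{PS}. It is an open condition, so a basic part of the classification problem is to determine the connected components of the set where it holds.

We call a diffeomorphism $f$ of $\TT^3$ \emph{partially hyperbolic} if it preserves a splitting into line bundles $E^s\oplus E^c\oplus E^u$ such that, for some metric and at every point,
$$\|Df|_{E^s}\|<\|Df|_{E^c}\|<\|Df|_{E^u}\|,\qquad \|Df|_{E^s}\|<1<\|Df|_{E^u}\|.$$
It is \emph{absolutely} partially hyperbolic if the three rates can be separated by constants. For a hyperbolic matrix $A\in GL(3,\ZZ)$, let $\cD(A)$ be the set of partially hyperbolic diffeomorphisms homotopic to $A$. It is non-empty exactly when $A$ has real spectrum \cite{Pot,HP}.

The elements of $\cD(A)$ are called \emph{derived from Anosov}, after the examples that Ma\~n\'e \cite{M} obtained by deforming $A$. The definition only asks for a homotopy, yet these maps have turned out to share much with $A$. They are leaf conjugate to $A$ \cite{Pot,HP}. They have a unique maximal measure \cite{U,HP}, and F.~Yang and J.~Yang \cite{YY} proved that this measure mixes exponentially. In higher dimensions, Fisher, Potrie and Sambarino \cite{FPS} obtained leaf conjugacy under the assumption that the map is joined to $A$ by a partially hyperbolic path.

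This leaves the question of whether every element of $\cD(A)$ really is a deformation of $A$. In neighbouring settings both answers occur. Farrell and Gogolev \cite{FG} showed that the Anosov diffeomorphisms in a homotopy class form a connected set on $\TT^2$, but can have infinitely many components in high dimensions. Gu and Shi \cite{GS} proved a connectedness theorem for Anosov flows in dimension three. On $\TT^3$ itself, the partially hyperbolic maps homotopic to Anosov\,$\times$\,identity have infinitely many components \cite[Theorem 3.3 and the remarks after it]{HHU}. We answer the question for every hyperbolic class.

\begin{main}\label{main}
Let $A\in GL(3,\ZZ)$ be hyperbolic and let $1\le r\le\infty$. Every $C^r$ diffeomorphism $f\in\cD(A)$ is joined to $A$ by a path in $\cD(A)$ that is continuous in the $C^r$ topology.
\end{main}

\begin{maincor}
Two derived from Anosov diffeomorphisms of $\TT^3$ lie in the same component of the space of partially hyperbolic diffeomorphisms if and only if they are homotopic. In particular, each of them can be deformed inside that space to an absolutely partially hyperbolic map.
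\end{maincor}

Thus the hypothesis of \cite{FPS} always holds in dimension three. Any property that is both open and closed among partially hyperbolic maps, and holds for $A$, holds on all of $\cD(A)$. We do not claim that the path preserves volume, or consists of Anosov maps, when $f$ has one of these properties.

\subsection{Sketch of proof}
Let $|\kappa_s|<|\kappa_c|<1<|\kappa_u|$ be the moduli of the eigenvalues of $A$. Pointwise partial hyperbolicity does not prevent the center from expanding faster than $|\kappa_u|$ along some orbits and contracting faster than $|\kappa_s|$ along others. So the three directions cannot simply be made linear one after another. We treat the two dominations by different methods.

In Section~\ref{s.prelim} we straighten the center-stable foliation. This turns $f$ into a homeomorphism $G$ that preserves a linear foliation by planes and is $C^1$ along them. We then forget the unstable direction, and allow deformations of $G$ with arbitrary center expansion.

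The unstable direction is recovered from the maximal measure. Its center exponent is non-positive for every such $G$ (Section~\ref{s.exponent}; compare \cite{U} and \cite[Section 3]{YY}). This leaves room to choose Gibbs reference measures on the unstable lines of $A$ that expand faster than the center along \emph{every} orbit. Using them as arc length turns any path of leafwise maps into a partially hyperbolic path (Section~\ref{s.reference}), and $f$ can be joined to its starting point (Section~\ref{s.smooth}). The idea of changing a smooth structure by means of Gibbs measures comes from Cawley \cite{C} and is also used in \cite{FG,GS}.

The remaining problem is two-dimensional (Section~\ref{s.leaf}). A rotation number argument gives global coordinates in which the leafwise derivative of $G^{-1}$ is a non-negative matrix. Domination then follows from the signs of the entries, whatever their size, and this condition survives a suitable convex interpolation.

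\section{Preliminary}\label{s.prelim}

The eigenvalues of $A$ are real with distinct moduli \cite{Pot,HP}. Passing to inverses if necessary, we assume $|\kappa_s|<|\kappa_c|<1<|\kappa_u|$, and we write $\kappa=\kappa_u$. Since $\cD(A)$ is $C^1$ open, we may assume that $f$ is $C^\infty$. For the same reason it suffices to find a $C^1$ continuous path, because a fine polygonal approximation with smooth vertices is then $C^r$ continuous.

Write $\TT^3=\RR^3/\Gamma$, with coordinates $(x,y,t)$ in which $A=\operatorname{diag}(\kappa_s,\kappa_c,\kappa_u)$. Put $z=(x,y)$ and $A_0=\operatorname{diag}(\kappa_s,\kappa_c)$. The characteristic polynomial of $A$ is irreducible. Hence half-lines parallel to an axis are dense in $\TT^3$, and $\Gamma$ projects densely to each coordinate plane. We use the same letter for a map and its lift. \emph{Periodic} means $\Gamma$-periodic. \emph{Planes} are the sets $t=\text{const}$, and \emph{verticals} are the lines $z=\text{const}$.

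\subsection{Dynamical coherence}
Let $h=(h^s,h^c,h^u)$ be Franks' semiconjugacy \cite{F}, so that $h\circ f=A\circ h$ and $h-\mathrm{id}$ is periodic. The following facts are from \cite{Pot,HP,U}; see also \cite[Proposition 2.1]{YY}.

\begin{proposition}\label{p.known}
On $\RR^3$ the following hold.
\begin{itemize}
\item[(a)] The level sets of $h^u$ and of $h^s$ are the leaves of invariant foliations $\cF^{cs}$ and $\cF^{cu}$, tangent to $E^s\oplus E^c$ and $E^c\oplus E^u$.
\item[(b)] Each leaf of $\cF^{cs}$ meets each unstable leaf exactly once. Each leaf of $\cF^{cu}$ meets each stable leaf exactly once.
\item[(c)] A leaf of $\cF^{cs}$ and a leaf of $\cF^{cu}$ meet along a single center leaf, on which $h^c$ is monotone. The function $h^c$ is constant on unstable leaves.
\end{itemize}
\end{proposition}

Choose continuous non-vanishing fields $e_i\in E^i$, for $i=s,c,u$, such that $h^i$ is non-decreasing along the corresponding leaves in the direction of $e_i$. Then $Df$ preserves the orientation of $E^i$ exactly when $\kappa_i>0$.

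\subsection{Closed forms}
The next lemma is a version of the criteria of Schwartzman \cite{Sch} and Sullivan \cite{Sul}.

\begin{lemma}\label{l.sullivan}
Let $V_1,V_2$ be continuous vector fields on $\TT^3$ such that the segment $[V_1,V_2]$ never contains $0$. Let $\ell:\RR^3\to\RR$ be linear. Suppose there is $L$ such that $\ell(\gamma(L))-\ell(\gamma(0))\ge1$ for every Lipschitz curve with $\gamma'\in[V_1(\gamma),V_2(\gamma)]$ almost everywhere. Then $d(\ell+\varphi)$ is positive on $V_1$ and $V_2$ for some smooth periodic $\varphi$.
\end{lemma}

\begin{proof}
Otherwise the Hahn--Banach theorem gives measures $m_1,m_2\ge0$, not both zero, such that $V_1m_1+V_2m_2$ is divergence free and $\sum_i\int\ell(V_i)\,dm_i\le0$. Convolve this vector measure and $m_1+m_2$ with a smooth kernel of small support. We get a smooth divergence free field $u$ with $\int\ell(u)\le0$, and a function $\rho\ge0$. The field $u$ vanishes where $\rho=0$, and elsewhere $u/\rho$ is uniformly close to $[V_1,V_2]$.

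By Arzel\`a--Ascoli, if the support is small enough, $\ell$ increases by at least $1/2$ along every orbit segment of $u$ over which $\rho$ has integral $L$. The flow of $u$ preserves volume, so averaging along it gives $\int\ell(u)\ge\frac1{2L}\int\rho>0$. This is a contradiction.
\end{proof}

\subsection{Center curves}
By a \emph{center curve} we mean any integral curve of $e_c$. It is not assumed to lie in a center leaf.

\begin{lemma}\label{l.center}
There is $L$ such that $h^c$ increases by at least $1$ along every center curve of length $L$.
\end{lemma}

\begin{proof}
Replacing $f$ by $f^2$, assume that the eigenvalues are positive. We use two facts. First, by Proposition~\ref{p.known}, the strong leaves inside a leaf of $\cF^{cs}$ or $\cF^{cu}$ are linearly ordered, and a center curve in that leaf crosses them in strictly increasing order. Second, the unstable saturation of a center curve is a $C^1$ surface tangent to $E^c\oplus E^u$ \cite[Proposition 3.1]{BI}. So projecting a center curve along unstable leaves to a leaf of $\cF^{cs}$ gives a center curve, with the same values of $h^s$ and $h^c$.

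\emph{Step 1. No infinite center curve $\gamma$ in a leaf of $\cF^{cs}$ or $\cF^{cu}$ has $h^c$ constant on the union of the strong leaves, within that leaf, that it crosses.}
Such a curve is unbounded, since otherwise it would cross some strong leaf twice. Hence $h(\gamma)$ contains a half-line parallel to an axis. The strong leaves through $\gamma$ cover a leafwise disc of fixed radius about each point of $\gamma$ away from its origin. So the fiber of $h$ through such a point contains a center arc of a fixed length. By density and compactness, every fiber of $h$ contains such an arc. This is impossible, because a center leaf meets uncountably many fibers.

\emph{Step 2. The function $h^s$ is constant on every center curve in a leaf of $\cF^{cs}$.}
Suppose that some such curve $\gamma$ has increments $(\Delta h^s,\Delta h^c)=(a,b)$ with $a\neq0$. Reversing $x$ and $e_s$ if needed, let $a>0$. For $a'>0$, let $m(a')$ be the maximum of $\Delta h^c$ over stable segments with $\Delta h^s=a'$. The function $m$ is continuous, and $m(a'/\kappa_s)=m(a')/\kappa_c$.

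If a center curve has increments $(a',b')$, then $m(a')\le b'$. Indeed, suppose that a stable segment with $\Delta h^s=a'$ has $\Delta h^c>b'$. Translate the curve by an element of $\Gamma$ and project it along unstable leaves to the center-stable leaf of the segment. By density of $\Gamma$ in the $(x,y)$-plane, we can make it start just above the stable leaf of the segment and end below it. This contradicts the first fact.

Cutting $\gamma$ into $k$ arcs with $\Delta h^s=a/k$ now gives $m(a/k)\le b/k$. Hence
$$m(a\kappa_s^{-n}/k)\le b\kappa_c^{-n}/k .$$
Let $n\to\infty$ with $k\kappa_s^{n}$ tending to any positive limit. We get $m\le0$, so $h^c$ is non-increasing along stable leaves.

On a stable segment with $\Delta h^s=\kappa_s^{-n}$ we have $|\Delta h^c|=O(\kappa_c^{-n})=o(\kappa_s^{-n})$. A limit of translated subsegments is therefore a whole stable leaf on which $h^c$ is constant. Taking limits of its translates, we find such a leaf for every value of $(h^c,h^u)$. No stable leaf can cross these, so $h^c$ is constant on all stable leaves.

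It follows that $h^c$ is non-decreasing along $f^{-n}\gamma$. This curve has length at least a constant times $\kappa_s^{-n}$, while $\Delta h^c=b\kappa_c^{-n}$. A limit of translated subarcs contradicts Step 1.

\emph{Step 3.} By Step 2 and the second fact, along any center curve $h^s$ is constant and $h^c$ is non-decreasing. If the lemma failed, a limit would give an infinite center curve in a leaf of $\cF^{cu}$ with $h^c$ constant. As $h^c$ is constant on unstable leaves, this contradicts Step 1.
\end{proof}

\subsection{Leafwise maps}\label{ss.leafwise}
The strong bundles are uniquely integrable, and $h^s$, $h^u$ are strictly increasing along their leaves. So Lemmas~\ref{l.sullivan} and~\ref{l.center} give smooth closed forms $\omega_s,\omega_c,\omega_u$, cohomologous to $dx,dy,dt$, with $\omega_i(e_i)>0$.

For large even $n$, replace $\omega_s$ by $\kappa_s^{n}(f^{-n})^*\omega_s$. Its kernel is close to $E^c\oplus E^u$, so $\omega_s\wedge\omega_c(e_s,e_c)>0$. Next, for larger even $n$, replace $\omega_u$ by $\kappa_u^{-n}(f^n)^*\omega_u$, whose kernel is close to $E^{cs}=E^s\oplus E^c$. The three forms are now independent, and their primitives define a diffeomorphism of $\TT^3$ homotopic to the identity. It is isotopic to the identity \cite{W}, so conjugating by it does not change the component of $f$. We may therefore assume
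\begin{equation}\label{e.coordinates}
dx(e_s)>0,\qquad dy(e_c)>0,\qquad dx\wedge dy\,(e_s,e_c)>0 .
\end{equation}
The leaves of $\cF^{cs}$ are then entire $C^1$ graphs over the $z$-plane. Hence $H=(z,h^u)$ is a homeomorphism of $\TT^3$ that maps them diffeomorphically to planes. Put
$$G_f=H\circ f\circ H^{-1}.$$

A function is \emph{leafwise $C^1$} if it and its derivative in $z$ are continuous on $\RR^3$. A \emph{closed leafwise form} is $\beta=d_z(\ell+\varphi)$, where $\ell$ is linear in $z$ and $\varphi$ is periodic and leafwise $C^1$. We call $d\ell$ its \emph{class}. By Stokes' theorem, the mean of $\beta_1\wedge\beta_2$ over $\TT^3$ is the product of the classes.

If $\beta_1\wedge\beta_2$ never vanishes, the primitives $\xi=(\xi_1,\xi_2)$ therefore have an invertible linear part $\Lambda$, and they restrict to a diffeomorphism of each plane. We call $(\xi,t)$ \emph{flat coordinates}. The map $(\Lambda^{-1}\xi,t)$ is then a homeomorphism of $\TT^3$.

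\begin{definition}
Let $\cL$ be the set of homeomorphisms $G(z,t)=(A_0z+\Phi(z,t),\kappa t)$, with $\Phi$ periodic and leafwise $C^1$, such that:
\begin{itemize}
\item[(i)] $D_zG$ is invertible and has a dominated splitting $E^s\oplus E^c$, with $E^s$ uniformly contracted;
\item[(ii)] some closed leafwise form vanishes nowhere on $E^s$.
\end{itemize}
We give $\cL$ the leafwise $C^1$ topology, in which it is an open set of maps of this form.
\end{definition}

Both $A$ and $G_f$ belong to $\cL$. No bound is imposed on the expansion of $E^c$.

\section{Non-positive center exponent}\label{s.exponent}

Let $G\in\cL$. Since $A_0$ is a contraction, there is a unique map $h_G$ that preserves each plane, with $h_G-\mathrm{id}$ periodic and $h_G\circ G=A\circ h_G$. It depends continuously on $G$. For a $G$-invariant probability $\mu$, write $\lambda^c(\mu)=\int\log\|D_zG|_{E^c}\|\,d\mu$.

\begin{lemma}\label{l.exponent}
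If $(h_G)_*\mu=\Leb$, then $\lambda^c(\mu)\le0$.
\end{lemma}

\begin{proof}
We may assume that $\mu$ is ergodic. Suppose $\lambda^c(\mu)>c>0$. By the maximal ergodic theorem, the compact set
$$K=\{p:\ \|D_zG^{-n}|_{E^c(p)}\|\le e^{-cn}\text{ for all }n\ge0\}$$
has positive measure. There is $r>0$ such that every curve tangent to $E^c$, of length at most $2r$ and passing through a point of $K$, has backward iterates of bounded length. As $A_0^{-1}$ is expanding, $h_G$ is constant on such a curve.

For $p\in K$, take a curve $I$ tangent to $E^s$, of radius $r$ about $p$. If $q\in K$ is close to $p$ and in the same plane, a center curve of radius $r$ about $q$ meets $I$. Thus $h_G(q)\in h_G(I)$.

The endpoints of $G^{-n}I$ are at distance $O(|\kappa_s|^{-n})$, so by (ii) its length is $O(|\kappa_s|^{-n})$. Hence $h_G(G^{-n}I)$ is covered by $O(|\kappa_s|^{-n})$ unit discs. Applying $A_0^n$, we see that $h_G(I)$ has area $O(|\kappa_c|^n)$ for every $n$, and so has area zero. Therefore $h_G(K)$ has zero area in each plane. This contradicts $\Leb(h_G(K))\ge\mu(K)>0$.
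\end{proof}

\begin{definition}
A smooth function $\psi:\TT^3\to\RR$ is \emph{admissible} for $G$ if
$$\int\psi\,d\Leb<\log|\kappa|\qquad\text{and}\qquad\int\psi\circ h_G\,d\mu>\lambda^c(\mu)\ \text{ for all $G$-invariant }\mu .$$
\end{definition}

By compactness of the space of probability measures, this condition is open in $(G,\psi)$. It is also convex in $\psi$.

\begin{proposition}\label{p.admissible}
For every path $(G_\sigma)_{\sigma\in[0,1]}$ in $\cL$ with $G_1=A$, there is a continuous path of admissible functions $\psi_\sigma$ with $\psi_1$ constant.
\end{proposition}

\begin{proof}
Fix $G\in\cL$, and let $\psi$ range over the smooth functions with mean $c=\frac12\log|\kappa|$. By the minimax theorem,
$$\sup_\psi\min_\mu\Big(\int\psi\circ h_G\,d\mu-\lambda^c(\mu)\Big)=\min_\mu\sup_\psi\Big(\int\psi\circ h_G\,d\mu-\lambda^c(\mu)\Big).$$
On the right, the supremum is infinite unless $(h_G)_*\mu=\Leb$. In that case it is at least $c$, by Lemma~\ref{l.exponent}. So $G$ has an admissible function. The constant $c$ is admissible for $A$. A partition of unity in $\sigma$ finishes the proof.
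\end{proof}

\section{Reference measures}\label{s.reference}

\subsection{A smooth structure for each potential}
Let $\psi$ be smooth, and let $P$ be the topological pressure of $-\psi$ for $A$. We use the unstable leaf measures of the equilibrium state of $-\psi$; see \cite{B,Hay,CRH}. They form a $\Gamma$-invariant family of non-atomic, fully supported Radon measures $\nu_z$ on the verticals, such that
$$\nu_{A_0z}(\kappa I)=\int_Ie^{\psi(z,t)+P}\,d\nu_z(t),\qquad
\frac{d\nu_{z'}}{d\nu_z}(t)=\exp\sum_{n\ge0}\big[\psi(A^n(z,t))-\psi(A^n(z',t))\big].$$
The family is unique up to a constant factor. Normalized by $\nu_0[0,1]=1$, it depends continuously on $\psi$. For constant $\psi$ it is Lebesgue measure. The logarithm of the density above has a bounded continuous derivative in $z'$.

Write $\nu_z[t,t']$ for the signed measure of the interval from $t$ to $t'$. The charts $(z,\nu_{z_0}[t_0,t])$ make $\TT^3$ into a $C^1$ manifold $N_\psi$, in which the planes form a $C^1$ foliation. Let $\theta$ be the continuous $1$-form on $N_\psi$ that vanishes on planes and induces $\nu_z$ on verticals.

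For $q=(z,t)$ and $q'=(z,t')$, put $\delta(q,q')=\nu_z[t,t']$. For bounded $\delta$ we have
\begin{equation}\label{e.delta}
d\delta=\theta(q')-\theta(q)+O(|\delta|)\,dz .
\end{equation}
Let $Q_i$ be $C^1$ maps into $N_\psi$ with the same $z$-component, and let $w_i\ge0$ be weights with sum $1$. Their \emph{barycenter} $Q$ is the map with that $z$-component and $\sum w_i\delta(Q,Q_i)=0$. It is $C^1$, and \eqref{e.delta} gives
\begin{equation}\label{e.bary}
Q^*\theta=\sum w_i\,Q_i^*\theta+O\big(\max_i|\delta(Q,Q_i)|\big)\,d(z\circ Q).
\end{equation}

Let $k_\eta$ be a smooth even probability density on $\RR$, supported in $[-\eta,\eta]$, decreasing on $[0,\eta]$, and obtained by scaling a fixed one. If $\varphi$ is leafwise $C^1$ and is the sum of a linear and a periodic function, put
$$\varphi^\eta(z,t)=\int\varphi(z,t')\,k_\eta(\nu_z[t,t'])\,d\nu_z(t').$$
This is $C^1$ on $N_\psi$ and has the same linear part as $\varphi$. We write $d\varphi^\eta=\partial_z\varphi^\eta\,dz+\partial_\theta\varphi^\eta\,\theta$. Both coefficients depend continuously on the point, on $\varphi$ and on $\psi$. If $\varphi$ is strictly increasing in $t$, then $\partial_\theta\varphi^\eta>0$.

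As $\eta\to0$, $\varphi^\eta\to\varphi$ in the leafwise $C^1$ topology, uniformly for $(\varphi,\psi)$ in compact sets. Indeed, the $z$-derivative of the averaging measure has total mass zero and bounded total variation, and its support shrinks to a point.

Applying this to the function $t$ with $\eta=1$, we obtain a $C^1$ diffeomorphism
$$\Psi_\psi=(z,t^1):N_\psi\to\TT^3 .$$
It is the identity when $\psi$ is constant.

For points $p,q\in\RR^3$ with $t(q)=\kappa\,t(p)$, let $\Jac(p,q)$ be the Jacobian at $p$ of $t\mapsto\kappa t$, from $\nu_{z(p)}$ to $\nu_{z(q)}$. It is continuous in $(p,q)$. For $G\in\cL$ put $j_G(p)=\Jac(p,Gp)$.

Factor the map as $p\mapsto h_Gp\mapsto Ah_Gp=h_GGp\mapsto Gp$. This shows that $\log j_G$ is cohomologous to $\psi\circ h_G+P$. If $\psi$ is admissible, then $P\ge\log|\kappa|-\int\psi\,d\Leb>0$. Moreover $\int\psi\,dm+P>0$ for every $A$-invariant $m$, since otherwise $m$ would be an equilibrium state of zero entropy. Thus $a=j_G$ satisfies
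\begin{equation}\label{e.dominating}
\int\log a\,d\mu>\max\{0,\lambda^c(\mu)\}\quad\text{for every $G$-invariant }\mu .
\end{equation}

\subsection{A criterion for partial hyperbolicity}

\begin{lemma}\label{l.cones}
Let $G\in\cL$, and let $a>0$ be a continuous function satisfying \eqref{e.dominating}. There is $\vep>0$ with the following property. Let $F:N_\psi\to N_\psi$ be a $C^1$ map that is $\vep$-close to $G$ in $C^0$. Suppose that for some positive constant multiple $\theta'$ of $\theta$,
$$F^*dz=L\,dz+b\,\theta',\qquad F^*\theta'=R\,(\theta'+\ell\,dz)+\ell'\,dz,$$
where $|L-D_zG|,|b|,|\ell|,|\ell'|\le\vep$ and $|R|\ge a-\vep$. Then $F$ is a partially hyperbolic diffeomorphism.
\end{lemma}

\begin{proof}
Averaging along orbits, we can choose a continuous norm on the planes, and multiply $\theta'$ by a continuous positive function, so that $a>\max\{1,\|D_zG\|\}$ at every point. Here $a$ is changed by the corresponding coboundary. These choices do not depend on $F$.

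For small $\vep$, the cone $|\theta'|\ge\sqrt\vep\,|dz|$ is then mapped strictly into itself, and $\theta'$ is uniformly expanded on it. No upper bound on $|R|$ is needed for this. Outside the cone, $F^*dz$ is close to $D_zG\,dz$. So $DF$ is invertible, and $F$, being homotopic to $A$, is a diffeomorphism.

The cone criterion gives a dominated splitting $E^{cs}\oplus E^u$, with $E^u$ expanded and $E^{cs}$ outside the cone. In the coordinate $dz$, the cocycle $DF|_{E^{cs}}$ is close to $D_zG$. It therefore has a dominated splitting with a contracted stable line.
\end{proof}

In particular, suppose that $F\in\cL$ is $C^1$ on $N_\psi$ and that $\psi$ is admissible for $F$. Then $F^*\theta=\pm j_F\theta$. Applying the lemma with $G=F$ and with $\theta'$ a large multiple of $\theta$, we see that $F$ is partially hyperbolic. We call such an $F$ a \emph{$\psi$-model}.

For $G=(A_0z+\Phi,\kappa t)$, put $G^\eta=(A_0z+\Phi^\eta,\kappa t)$.

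\begin{proposition}\label{p.realize}
Let $(G_\sigma,\psi_\sigma)$ be as in Proposition~\ref{p.admissible}. For small $\eta$, the maps $\Psi_{\psi_\sigma}\circ G_\sigma^\eta\circ\Psi_{\psi_\sigma}^{-1}$ form a $C^1$ continuous path in $\cD(A)$ that ends at $A$.
\end{proposition}

\begin{proof}
By openness and compactness, for small $\eta$ every $G^\eta_\sigma$ is a $\psi_\sigma$-model. In the coframe $(dz,\theta)$, the derivatives of $G_\sigma^\eta$ and of $\Psi_{\psi_\sigma}$ are jointly continuous in $\sigma$ and the point. This gives the continuity of the path.
\end{proof}

\section{Smoothing the center-stable foliation}\label{s.smooth}

\begin{proposition}\label{p.smooth}
Let $\psi$ be admissible for $G=G_f$. There are $\psi$-models $F_1$, arbitrarily close to $G$ in $\cL$, such that $f$ is joined to $\Psi_\psi F_1\Psi_\psi^{-1}$ in $\cD(A)$.
\end{proposition}

\begin{proof}
We first approximate $H$ by a $C^1$ diffeomorphism $\Xi:\TT^3\to N_\psi$. We then move $\Xi f\Xi^{-1}$ along verticals until it preserves the planes.

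Put $\xi=t\circ H^{-1}$, which is leafwise $C^1$ and strictly increasing in $t$. The form $\omega=dt-(\partial_z\xi\circ H)\,dz$ has kernel $E^{cs}$. Normalize $e_u$ by $\omega(e_u)=1$. Write $f^*\omega=\pm J\omega$ with $J>0$. Throughout this proof $\pm$ is the sign of $\kappa$. Put $j=j_G\circ H$. We identify the invariant measures of $f$ and $G$ through $H$.

Both $J$ and $j$ satisfy \eqref{e.dominating}. So, for large $n$, the $n$-th Birkhoff averages of $\log J$ and $\log j$ both exceed, at every point, the positive part of the $n$-th Birkhoff average of $\log\|Df|_{E^c}\|$. Each average is cohomologous to the original function. Hence there is a smooth $\chi>0$ such that
$$a=\min\{\,j,\ J\,\chi\circ f/\chi\,\}$$
satisfies \eqref{e.dominating}.

Let $\vep>0$ be small. The constants in $O(\cdot)$ below depend only on $f$, $\psi$ and $\chi$. Choose $\tilde\xi=\xi^\eta$ that is $\vep$-close to $\xi$ in the leafwise $C^1$ topology. Then choose a large constant
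$$M\ge\vep^{-1}\,\sup\chi\cdot\sup\partial_\theta\tilde\xi .$$

\emph{Step 1. Approximating $H$.}
The map $H_0=(z,\tilde\xi)^{-1}:\TT^3\to N_\psi$ is a $C^1$ diffeomorphism, and $H_0^*\theta(e_u)>0$. Define
$$H_n(p)=\big(z(p),\ \kappa^{-n}\,t(H_0f^np)\big).$$
These are $C^1$ maps from $\TT^3$ to $N_\psi$, and they converge uniformly to $H$. Since $t(H_nfp)=\kappa\,t(H_{n+1}p)$, we have
$$f^*H_n^*\theta=\pm j_n\,H_{n+1}^*\theta,\qquad j_n(p)=\Jac(H_{n+1}p,H_nfp),$$
and $j_n\to j$ uniformly. Write $H_n^*\theta=D_n\omega+r_n$ with $r_n(e_u)=0$. Then
$$J\cdot D_n\circ f=j_nD_{n+1},\qquad f^*r_n=\pm j_nr_{n+1}.$$
Hence $D_n>0$. Also
$$|r_n|\le\|Df^n|_{E^{cs}}\|\,\exp\Big(-\sum_{k<n}\log j\circ f^k+o(n)\Big),$$
which tends to $0$ uniformly by \eqref{e.dominating}.

Let $B$ be the barycenter of $H_{n_0},\dots,H_{n_1-1}$ with equal weights, and let $D$ be the mean of $D_{n_0},\dots,D_{n_1-1}$. If $n_0$ is large, \eqref{e.bary} gives
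\begin{equation}\label{e.B}
|\delta(H,B)|\le\vep/M,\qquad B^*\theta=D\omega+O(\vep/M).
\end{equation}
Moreover $J\cdot D\circ f\ge(1-\vep)\,j\,\big(D-D_{n_0}/(n_1-n_0)\big)$. Taking $n_1$ large, we get
\begin{equation}\label{e.D}
J\cdot D\circ f\ge(1-\vep)\,jD-\vep/M .
\end{equation}

\emph{Step 2. A lower bound for the transverse derivative.}
The function $D$ may be very small at some points, so we add a correction. Put $w=\chi\cdot(t-\tilde\xi\circ B)$. Since $t=\xi\circ H$, for large $M$ we have $w=O(\vep)$. By \eqref{e.B},
$$dw=\chi\,\omega-\chi\,(\partial_\theta\tilde\xi\circ B)\,D\,\omega+O(\vep).$$
Define $\Xi(p)$ on the vertical through $B(p)$ by $\delta(B,\Xi)=w/M$. By \eqref{e.delta}, the form $\alpha=M\,\Xi^*\theta$ satisfies
$$\alpha=\rho\,\omega+O(\vep),\qquad\rho=\chi+\big(M-\chi\,\partial_\theta\tilde\xi\circ B\big)D .$$
We have $(1-\vep)MD\le\rho-\chi\le MD$. In particular $\rho\ge\min\chi$. So $\Xi$ preserves verticals and has positive derivative along them, and it is a $C^1$ diffeomorphism. Also $\delta(H,\Xi)=O(\vep/M)$. From \eqref{e.D} and the definition of $a$,
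\begin{equation}\label{e.rho}
J\cdot\rho\circ f\ \ge\ a\chi+(1-\vep)^2aMD-\vep\ \ge\ (1-O(\vep))\,a\rho .
\end{equation}

\emph{Step 3. The path.}
Put $F_0=\Xi f\Xi^{-1}$ and $F_1(q)=(z(F_0q),\kappa\,t(q))$. Both are $C^1$ on $N_\psi$. At the point $\Xi p$, both are at vertical distance $O(\vep/M)$ from $H(fp)$, measured by $\delta$. Let $F_\sigma$ be their barycenter with weights $1-\sigma$ and $\sigma$. For large $M$ it is as $C^0$ close to $G$ as we wish.

We compute its derivative after pulling back by $\Xi$, in the coframe $(dz,\alpha)$. Note that $\omega=(\alpha+O(\vep))/\rho$ and that $\rho$ is bounded below. First,
$$\Xi^*F_\sigma^*dz=f^*dz=(D_zG\circ H)\,dz+O(1)\,\omega=(D_zG\circ H+O(\vep))\,dz+O(1)\,\alpha .$$
Next, put $j'(p)=\Jac(\Xi p,F_1\Xi p)$. For large $M$ this is $\vep$-close to $j$. By \eqref{e.bary},
$$M\,\Xi^*F_\sigma^*\theta=(1-\sigma)f^*\alpha\pm\sigma j'\alpha+O(\vep)=R\,(\alpha+O(\vep)\,dz)+O(\vep)\,dz .$$
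Here $|R|\ge(1-O(\vep))\,a$, by \eqref{e.rho}.

With $\theta'=\vep^{-1/2}M\theta$, all the off-diagonal coefficients in Lemma~\ref{l.cones} are $O(\sqrt\vep)$. So for small $\vep$ and large $M$, every $F_\sigma$ is partially hyperbolic. The first formula also shows that $F_1$ is leafwise $C^1$ close to $G$, so it is a $\psi$-model.

Finally, $\Psi_\psi F_0\Psi_\psi^{-1}$ is the conjugate of $f$ by $\Psi_\psi\Xi$. This diffeomorphism preserves each vertical and its orientation, so linear interpolation joins it to the identity.
\end{proof}

\section{Deformation along the leaves}\label{s.leaf}

\begin{theorem}\label{t.leaf}
The map $G=G_f$ is joined to $A$ by a path in $\cL$.
\end{theorem}

We transport $e_s$ and $e_c$ to the planes by $H$; then \eqref{e.coordinates} still holds. Let
$$T=\operatorname{sign}(\kappa_s)\,(G^{-1})^*,$$
acting on closed leafwise forms. Rescale $e_s$ and $e_c$ so that $D_zG^{-1}$ multiplies their lengths by functions $\lambda_s$ and $\lambda_c$ with $\lambda_s>1$ and $\lambda_s>e^{\eta_0}\lambda_c$, for some $\eta_0>0$. If $\beta(e_s)>0$, define the \emph{slope} $r(\beta)=\beta(e_c)/\beta(e_s)$. Then
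\begin{equation}\label{e.slope}
T\beta(e_s)=\lambda_s\cdot\beta(e_s)\circ G^{-1},\qquad
r(T\beta)=\operatorname{sign}(\kappa_s\kappa_c)\,\frac{\lambda_c}{\lambda_s}\;r(\beta)\circ G^{-1}.
\end{equation}

\subsection{Closed forms of almost constant slope}
The comparison of rotation numbers below is in the spirit of Herman's argument for fibered rotation numbers \cite{Her}.

\begin{proposition}\label{p.slope}
There are closed leafwise forms $\beta_+$ and $\beta_-$, positive on $e_s$, with $r(\beta_+)>0>r(\beta_-)$ and $|r(T\beta_\pm)|<|r(\beta_\pm)|$ everywhere.
\end{proposition}

\begin{proof}
Put $V_\tau=e_s+e^\tau e_c$. We find a closed leafwise form whose kernel lies between $V_\tau$ and $V_{\tau+\eta_0}$, for some $\tau$. By \eqref{e.slope}, this form or its negative can serve as $\beta_-$. Replacing $(y,e_c)$ by $(-y,-e_c)$ then gives $\beta_+$. We may assume $\eta_0<1$.

Choose $\tau_1$ with $dy(V_{\tau_1})>0$. For large even $n$, replace the coordinate $x$ by $\kappa_s^n\,x\circ G^{-n}$. This gives new flat coordinates, in which \eqref{e.coordinates} holds and $dx(V_\tau)>0$ for all $\tau\le\tau_1+2$. In this range, $v_\tau=dy(V_\tau)/dx(V_\tau)$ is strictly increasing in $\tau$. Also $v_{\tau_1}\ge c$ for some constant $c>0$.

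The form $dy-C\,dx$ is negative on $e_s$ for large $C$. Pull it back by a large even iterate of $G$ and rescale. We get a closed leafwise form of class $dy-c'dx$, with $c'<c$, that is negative on $e_s$. It is then negative on $V_\tau$ for all $\tau\le\tau_0+1$, for some $\tau_0<\tau_1-1$.

Choose smooth periodic functions $w_0<\dots<w_m$ with
$$v_{\tau_0+i\eta_0/3}<w_i<v_{\tau_0+(i+1)\eta_0/3},$$
where $m$ is the first index with $\tau_0+(m-1)\eta_0/3\ge\tau_1$. Consider the equation $dy/dx=w_i(x,y,t)$ in all planes. Let $\vartheta_i^-\le\vartheta_i^+$ be the limits, as $X\to\infty$, of the infimum and supremum of $\Delta y/X$ over solutions on intervals of length $X$. The choices above give
\begin{equation}\label{e.ends}
\vartheta_0^+\le c'<c\le\vartheta_{m-1}^+ .
\end{equation}

We claim that $\vartheta_i^+\le\vartheta_{i+1}^-$. There is $\delta>0$ such that $w_i(z,t)<w_{i+1}(z,t')$ whenever $|t-t'|\le\delta$. Planes are dense in $\TT^3$. So any solution for $w_i$ has a $\Gamma$-translate that starts below any given solution for $w_{i+1}$, at bounded distance from its starting point, and in a plane at distance at most $\delta$. By comparison it stays below, which proves the claim.

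If $\vartheta_{i+2}^-\le\vartheta_i^+$ for all $i\le m-2$, the claim gives $\vartheta^+_{i+1}\le\vartheta_i^+$ for these $i$. This contradicts \eqref{e.ends}. So there are $i$ and $\vartheta$ with $\vartheta_i^+<\vartheta<\vartheta_{i+2}^-$. Put
$$W=\partial_x+w_i\partial_y,\qquad V=\partial_x+w_{i+2}\partial_y,\qquad\ell=y-\vartheta x .$$
It remains to check the hypothesis of Lemma~\ref{l.sullivan} for $V$, $-W$ and $\ell$.

Let $\gamma$ be a curve with $\gamma'\in[V,-W]$, starting at abscissa $x_0$. Let $U_V(p)$ and $U_W(p)$ be the ordinates at $x_0$ of the orbits of $V$ and $W$ through $p$. Since $w_i<w_{i+2}$, both are non-decreasing along $\gamma$. So $\gamma$ stays above both orbits through its starting point. Use the orbit of $V$ when $\Delta x\ge0$, and that of $W$ when $\Delta x\le0$. We get constants $c_1,C_1>0$ such that every such curve satisfies
$$\Delta\ell\ge c_1|\Delta x|-C_1 .$$

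Take $R$ with $c_1R\ge2C_1+1$. If $|x-x_0|$ reaches $R$ along $\gamma$, applying the inequality before and after that time gives $\Delta\ell\ge1$. Otherwise $\gamma$ stays in the strip $|x-x_0|\le R$. There $U_V+U_W$ differs from $2y$ by a bounded amount, and it increases along $\gamma$ at a rate bounded below. So $\Delta\ell\ge1$ once $\gamma$ is long enough.

Lemma~\ref{l.sullivan} now gives a closed leafwise form that is positive on $V$ and negative on $W$. Its kernel lies in the required range.
\end{proof}

We use three remarks in the rest of the section.

\emph{Sums.} Suppose that $\beta(e_s)>0$ and $0<r(S\beta)<r(\beta)$, where $S=T$ or $S=T^2$. Then $r(S^n\beta)$ is strictly decreasing in $n\in\mathbb Z$. Any finite sum $\beta'=\sum_{n=n_0}^{n_1}q^nS^n\beta$ with $q>0$ again satisfies $0<r(S\beta')<r(\beta')$. Indeed, up to a positive factor, $S\beta'$ is obtained from $\beta'$ by removing the term of largest slope and adding one of smaller slope than all the others. If $q=1$, $n_0=0$ and $n_1$ is large, then also $S\beta'(e_s)>\beta'(e_s)$.

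\emph{Changing coordinates.} Let $\beta_1,\beta_2$ be positive on $e_s$, with $r(\beta_1)>0>r(\beta_2)$. For large $n$, the form $\beta_0=T^ndx$ has slope close to $0$. So the segments
$$(\beta_2,\beta_1)\to(\beta_0,\beta_1)\to(\beta_0,dy)\to(dx,dy)$$
consist of independent pairs. Conjugating $G$ by the corresponding homeomorphisms $(\Lambda^{-1}\xi,t)$ gives a path in $\cL$. It therefore suffices to deform $G$ to its linear part in the flat coordinates given by $\beta_1,\beta_2$. A constant term is then removed along a segment.

\emph{Positivity.} Consider a map $G'$ of the form in the definition of $\cL$. Let $\mathsf M$ be the matrix of $\operatorname{sign}(\kappa_s)D_z(G')^{-1}$ in flat coordinates. Suppose that $\mathsf M$ is invertible and non-negative, and that products of two consecutive matrices are positive. Then the splitting is dominated, and the dominant line lies in the open positive quadrant. This line is expanded if $\mathsf M_{11}>1$ everywhere. It is also expanded if
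\begin{equation}\label{e.vector}
\mathsf Mv\ge\lambda'\,v\circ(G')^{-1}
\end{equation}
componentwise, for some $\lambda'>1$ and some continuous field $v$ with positive components. In either case $G'\in\cL$, with condition (ii) given by the first coordinate.

\subsection{The case $\kappa_s\kappa_c>0$}
By taking a sum, we obtain from $\beta_+$ a form $\beta_1$ with $0<r(T\beta_1)<r(\beta_1)$ and $T\beta_1(e_s)>\beta_1(e_s)$. Put $\beta_2=T^{-n}\beta_-$ with $n$ large. Then
$$r(\beta_2)<r(T\beta_2)<0<r(T\beta_1)<r(\beta_1).$$
Hence there are positive continuous functions $a,b,c,d$ with
$$T\beta_1=a\beta_1+b\beta_2,\qquad T\beta_2=c\,T\beta_1+d\,\beta_2 .$$
The coefficient $a$ equals $T\beta_1/\beta_1$ on $\ker\beta_2$. This line tends to $E^s$ as $n\to\infty$, so $a>1$ for large $n$.

Let $\xi_1,\xi_2,X,Y$ be primitives of $\beta_1,\beta_2,T\beta_1,T\beta_2$. Up to the sign of $\kappa_s$, the leafwise part of $G^{-1}$ is the composition
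$$(\xi_1,\xi_2)\longmapsto(X,\xi_2)\longmapsto(X,Y).$$
Regard $X$ as a function of $(\xi_1,\xi_2,t)$, with leafwise partial derivatives $a,b$. Regard $Y$ as a function of the flat coordinates $(X,\xi_2,t)$, with leafwise partial derivatives $c,d$. Each is a linear function plus a periodic one, for the lattice of its own coordinates. The coefficients of the linear parts are means of the partial derivatives, so they satisfy the same inequalities.

Interpolate linearly between each of the two functions and its linear part. Each factor remains a diffeomorphism of planes. The composition keeps its linear part, and its derivative has the form
$$\begin{pmatrix}a&b\\ca&cb+d\end{pmatrix},\qquad a>1,\quad b,c,d>0 .$$
By the positivity remark, this gives a path in $\cL$ from $G$ to its linear part.

\subsection{The case $\kappa_s\kappa_c<0$}
Now $T$ reverses the sign of the slope. Let $\beta$ be positive on $e_s$, with $0<r(T^2\beta)<r(\beta)$. Put
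$$s_k=T^k\beta(e_s)>0,\qquad c_k=(-1)^kT^k\beta(e_c)>0,\qquad\zeta=c_2/c_0 .$$
Solving $T^2\beta=b_0\beta+b_1T\beta$ gives
\begin{equation}\label{e.b}
b_1=\frac{s_2/s_0-\zeta}{s_1/s_0+c_1/c_0}>0,\qquad b_0=\zeta+b_1\frac{c_1}{c_0}>0 .
\end{equation}
Take primitives $\xi_0,\xi_1$ of $\beta,T\beta$, with $\xi_1=\operatorname{sign}(\kappa_s)\,\xi_0\circ G^{-1}$. Up to the sign of $\kappa_s$, the leafwise part of $G^{-1}$ is
$$(\xi_0,\xi_1)\longmapsto(\xi_1,Y(\xi_0,\xi_1,t)),\qquad\mathsf M=\begin{pmatrix}0&1\\b_0&b_1\end{pmatrix}.$$
Any function $Y$ with the same linear part and with positive leafwise partial derivatives $b_0,b_1$ defines a diffeomorphism of planes with a dominated splitting. The only difficulty is to keep \eqref{e.vector}.

If $b_0+b_1>1$ everywhere, then \eqref{e.vector} holds with $v=(1,\lambda')$ and $\lambda'>1$ close to $1$. That condition persists when $Y$ is interpolated to its linear part. We shall reach it by mollifying $Y$ in well chosen coordinates. The averaging used to choose them is similar to that of Navas \cite{N}.

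By taking a sum of even iterates of $\beta_+$, fix $\beta$ as above with $s_2\ge\lambda s_0$ for some $\lambda>1$. Fix $C_0\ge1$ with $s_1\le C_0s_0$. Choose $0<q<1$ and $\delta>0$ with
$$(1-1/C_0)\,q+\lambda/C_0=1+2\delta .$$
Put
$$\beta^N=\sum_{k=0}^Nq^k\,T^{-2k}\beta ,$$
and mark the corresponding objects with a superscript $N$. By the remark on sums, \eqref{e.b} applies to $\beta^N$. Comparing term by term,
$$s^N_2\ge\lambda s^N_0,\qquad s^N_1\le C_0s^N_0,\qquad c_1^N=O(c_0^N).$$
Also $c_2^N=c_2+q\,(c_0^N-q^Nc_{-2N})$, so $\zeta^N\ge q-E^N$, where $E^N=q^Nc_{-2N}/c_0^N$. By \eqref{e.b},
\begin{equation}\label{e.sum}
b^N_0+b^N_1\ \ge\ \zeta^N+\frac{s_2^N/s_0^N-\zeta^N}{C_0}\ \ge\ 1+2\delta-E^N .
\end{equation}

\emph{The error is small in mean.} The functions $s_0^N$ and $s_1^N$ converge uniformly to positive limits, by \eqref{e.slope}. So the volume of the coordinates $(\xi^N,t)$ has density comparable to
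$$s_0^Nc_1^N+s_1^Nc_0^N=O(c_0^N).$$
The integral of $E^N$ for this volume is therefore $O(q^N\int c_{-2N}\,d\Leb)$. The form $T^{-2N}\beta\wedge T\beta$ has constant sign, and its size is at least a constant times $c_{-2N}$. Its mean depends only on the classes, and these are bounded because $A_0$ is a contraction. Hence the integral of $E^N$ is $O(q^N)$.

\emph{The coordinates are equicontinuous.} Since $z\circ G^n-A_0^nz$ is bounded uniformly in $n\geq 0$, the linear and periodic parts of $\xi^N$ converge uniformly. In the frame $(e_s,e_c)$,
$$(D_z\xi^N)^{-1}=\frac1{s_0^Nc_1^N+s_1^Nc_0^N}\begin{pmatrix}c_1^N&c_0^N\\s_1^N&-s_0^N\end{pmatrix},$$
and this is bounded uniformly in $N$. So the limit of $(\xi^N,t)$ is a homeomorphism with an invertible linear part. It follows that, in the coordinates $(\xi^N,t)$, the functions $Y^N$ and the fields $v^N=(s_0^N,s_1^N)$ are equicontinuous, and that the lattices converge to a lattice.

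\emph{The path.} Convolve $Y^N$, in these coordinates, with a standard even mollifier on $\RR^3$ of radius $\eta$. The new matrix at a point is an average of the matrices $\mathsf M^N$ over a ball of radius $\eta$, so $b_0$ and $b_1$ stay positive. By \eqref{e.slope},
$$\mathsf M^Nv^N=\lambda_s\cdot v^N\circ G^{-1},\qquad\min\lambda_s>1 .$$
The matrices are non-negative and the $v^N$ are bounded below. So equicontinuity gives $\eta_1>0$, \emph{independent of $N$}, such that \eqref{e.vector} holds with $v=v^N$ for the mollified map whenever $\eta\le\eta_1$. Letting $\eta$ grow from $0$ to $\eta_1$ thus gives a path in $\cL$.

Now take $N$ so large that the mollification of $E^N$ at radius $\eta_1$ is less than $\delta$ everywhere. By \eqref{e.sum}, the end of the path satisfies $b_0+b_1\ge1+\delta$. Interpolating $Y$ to its linear part completes the proof of Theorem~\ref{t.leaf}. \qed

\subsection{Proof of the main result}
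\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{t.leaf} there is a path $G_\sigma$ in $\cL$ from $G_f$ to $A$. Choose admissible functions $\psi_\sigma$ by Proposition~\ref{p.admissible}, and put $\psi=\psi_0$. Let $\mathcal U\subset\cL$ be a convex neighbourhood of $G_f$ on which $\psi$ is admissible.

By Proposition~\ref{p.smooth}, $f$ is joined in $\cD(A)$ to $\Psi_\psi F_1\Psi_\psi^{-1}$ for some $\psi$-model $F_1\in\mathcal U$. For small $\eta$, the map $G_f^\eta$ is also a $\psi$-model in $\mathcal U$. The segment from $F_1$ to $G_f^\eta$ consists of $\psi$-models, so its conjugate by $\Psi_\psi$ lies in $\cD(A)$. Finally, Proposition~\ref{p.realize} joins $\Psi_\psi G_f^\eta\Psi_\psi^{-1}$ to $A$.
\end{proof}

\end{document}
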